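\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\HM}{\mathscr H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\renewcommand{\proofname}{\normalfont\scshape Proof}
\newenvironment{proofof}[1]{\begin{proof}[\normalfont\scshape Proof of #1]}{\end{proof}}

\title{\large\bf Bernstein's problem in Finsler $\mathbf 5$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $m\ge4$ we construct a smooth, strongly convex and reversible Minkowski metric on $\R^{m+1}$ with a non-planar entire graph that is minimal for the Busemann--Hausdorff area. No such graphs exist for $m\le3$, so this settles Bernstein's problem for reversible Minkowski spaces in all dimensions. We also show that the cone over the Clifford torus minimizes the Hausdorff measure of a smooth four-dimensional normed space. Both results rest on the representation of the Finsler-area integrand by the spherical Radon transform.

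\medskip
\centerline{Mathematics Subject Classification (2020): 44A12, 49Q05, 53A10, 53B40, 53C60}
\end{abstract}

\section{Introduction}\label{sec:1}

The classic Bernstein problem asks whether every minimal graph over all of $\R^m$ is a hyperplane. In Euclidean space the answer is yes for $m\le7$ and no for $m\ge8$; see Simons \cite{Simons} and Bombieri, De Giorgi and Giusti \cite{BDG}. The question makes sense in every normed space, since a norm determines a Hausdorff measure. In this setting the critical dimension has, as far as we know, remained undetermined. We show here that it is $m=4$.

A \emph{reversible Minkowski metric} on $\R^{m+1}$ is a norm $F\in C^\infty(\R^{m+1}\setminus\{0\})$ such that $F^2$ has a positive definite Hessian away from the origin. The \emph{Finsler area}, or Busemann--Hausdorff area, of a rectifiable hypersurface $\Sigma$ is its $m$-dimensional Hausdorff measure with respect to $F$. By \cite{Bus47,Kir} it equals
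\begin{equation}\label{area}
\int_\Sigma\Phi_F(\nu)\,d\HM^m,\qquad
\Phi_F(Z):=\frac{|Z|\,\HM^m(B^m_1(0))}{\HM^m(\{T\in Z^\perp:F(T)\le1\})},
\end{equation}
where $\nu$ is the Euclidean unit normal and $\HM^m$ is the Euclidean Hausdorff measure. Critical points of this functional are called \emph{Finsler-minimal}; see Shen \cite{Shen}. A set of locally finite perimeter is \emph{minimizing} if no compactly supported modification decreases the Finsler area of its reduced boundary.

Souza, Spruck and Tenenblat \cite{SST} proved a Bernstein theorem in three-dimensional Randers spaces, and Cui and Shen \cite{CS} treated classes of $(\alpha,\beta)$-metrics. The general approach is due to Overath and von der Mosel. In \cite{OvdM1} they treat Finsler area as a Cartan functional, that is, a parametric integral, and study its integrand through the formula
\begin{equation}\label{radon}
\Phi_F=\frac1{\cR[F^{-m}]},
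\end{equation}
where $\cR$ is the spherical Radon transform. In \cite{OvdM2} they deduce from the theorems of Jenkins \cite{Jen} and Simon \cite{Sim77} that entire Finsler-minimal graphs are planar for $m\le3$. This covers all reversible Minkowski metrics and many non-reversible ones. They obtain the same conclusion for $m\le7$ if $F$ is sufficiently close to the Euclidean norm. For general $F$ the dimensions $4\le m\le7$ were left open.

Our examples are explicit. For $m\ge3$ write the points of $\R^{m+1}$ as $(x,y,z)\in\R^2\times\R^2\times\R^{m-3}$. For an even integer $p\ge2$ and $\eta\ge0$ put
\begin{equation}\label{metric}
F_{p,\eta}(x,y,z):=\Big[\big(|x|^p+|y|^p+|z|^p\big)^{2/p}+\eta\big(|x|^2+|y|^2+|z|^2\big)\Big]^{1/2}.
\end{equation}
This is a reversible Minkowski metric whenever $\eta>0$.

\begin{theorem}[Non-planar entire graphs]\label{thm:graph}
Let $m\ge4$ and $\eps>0$. If $p$ is a sufficiently large even integer and $\eta>0$ is sufficiently small, depending on $p$, then there is a function $u\in C^\infty(\R^m)$ whose graph is Finsler-minimal in $(\R^{m+1},F_{p,\eta})$ and which satisfies
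\begin{equation}\label{growth}
cR^{1+\mu}\le\sup_{B_R(0)}|u|\le CR^{1+\mu}\qquad\text{for all large }R,
\end{equation}
with constants $0<c<C$ and $\mu\in(0,\eps)$. In particular, $u$ is not affine.
\end{theorem}

Together with the result of \cite{OvdM2} quoted above this gives the complete answer.

\begin{corollary}[Bernstein's problem]\label{cor:bernstein}
Entire Finsler-minimal graphs are hyperplanes for every reversible Minkowski metric on $\R^{m+1}$ if and only if $m\le3$.
\end{corollary}

The same metrics decide in which dimension singularities first appear.

\begin{theorem}[Singular minimizers]\label{thm:cone}
Let $m\ge3$. If $p$ is a sufficiently large even integer and $\eta>0$ is sufficiently small, depending on $p$, then the set $\{|x|>|y|\}$ is minimizing in $(\R^{m+1},F_{p,\eta})$. Moreover, it is foliated by smooth non-planar hypersurfaces that bound minimizing sets.
\end{theorem}

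\noindent{\bf Remarks.} 1. By the theorem of Schoen, Simon and Almgren \cite{SSA} and Lemma \ref{lem:elliptic} below, the singular set of a minimizing boundary has vanishing $\HM^{m-2}$-measure for every reversible Minkowski metric. Hence it is empty in $\R^3$. Theorem \ref{thm:cone} gives an isolated singularity in $\R^4$, and a singular set of dimension $m-3$ in general. The Finsler-minimal cones in \cite{SST,CS} are of a different nature: they occur for non-reversible metrics whose area integrand is not elliptic.

2. Minimality survives uniform convergence of the integrands on the unit sphere. Letting $\eta\to0$ and $p\to\infty$, we see that the cone $\{|x|=|y|\}$ also minimizes the Hausdorff measure of the norm $\max\{|x|,|y|\}$ on $\R^4$.

3. We do not compute an admissible value of $p$, and we make no claim about the Holmes--Thompson area.

\medskip
Let us compare these results with what is known for general parametric integrals. By an \emph{integrand} we mean a positively $1$-homogeneous function $\Phi$ that is positive and smooth away from the origin. It is \emph{elliptic} if $\Phi-\lambda|\cdot|$ is convex for some $\lambda>0$. Morgan \cite{Mor} found an elliptic integrand on $\R^4$ for which the cone over the Clifford torus is minimizing, and Mooney and Yang \cite{MY1} gave a proof by foliation. Non-planar entire graphs for elliptic integrands were constructed by Mooney \cite{Moo} for $m=6$ and by Mooney and Yang \cite{MY2} for $m=4$. These papers are the closest predecessors of ours.

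In all of them the integrand is designed to fit the surface. Finsler area does not leave this freedom. By \eqref{radon}, an even integrand comes from a norm only if the inverse Radon transform of its reciprocal is the $(-m)$-th power of a positive convex function. This is a non-local condition, and the inversion loses derivatives. We therefore start from the norm, and we need a criterion that can be checked for an integrand that is handed to us.

Call a function on $\R^4=\R^2\times\R^2$ \emph{symmetric} if it is invariant under $O(2)\times O(2)$ and under the exchange of the two factors. Let $\Psi$ be a symmetric convex integrand and $e\in\R^2$ a unit vector. For $\delta\in[0,1]$ define $\vartheta(\delta)$ by
\begin{equation}\label{theta}
\nabla\Psi\big((1+\delta)e,(1-\delta)e\big)=(ae,be),\qquad \vartheta(\delta):=\frac{a-b}{a+b}.
\end{equation}
Our condition is
\begin{equation}\label{S}\tag{S}
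\frac{\vartheta(\delta)}{\delta}+9\vartheta(\delta)>8\qquad\text{for all }\delta\in[0,1],
\end{equation}
where the quotient is read as $\vartheta'(0)$ at $\delta=0$. The Euclidean integrand has $\vartheta(\delta)=\delta$ and violates it.

\begin{theorem}[Sufficient condition]\label{thm:criterion}
Let $\Phi=\Phi(P,q)$ be an elliptic integrand on $\R^4\times\R$ that is symmetric in $P$ and even in $q$. Assume that $\Psi:=\Phi(\cdot,0)$ satisfies \eqref{S}, and define $\mu\in(0,\frac12)$ by $\mu(1-\mu)=2/\vartheta'(0)$. Then the equation
\begin{equation}\label{MSE}
\cM u:=\sum_{i,j=1}^4\Phi_{P_iP_j}(\nabla u,1)\,u_{ij}=0
\end{equation}
has a solution $u\in C^\infty(\R^4)$ that satisfies \eqref{growth}.
\end{theorem}

The proof follows the scheme of \cite{BDG} in the form given to it in \cite{MY2}: one constructs homogeneous functions whose level sets have curvature of one sign and reparametrizes them to obtain barriers. We give all details, because we have no control over the dependence of $\Phi$ on $q$ beyond ellipticity and evenness.

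Condition \eqref{S} is verified with the ideas of \cite{OvdM1}. For the bidisc norm $\max\{|x|,|y|\}$, formula \eqref{radon} leads to a Riccati equation for $\vartheta$, from which the inequality follows for $\delta>0$. To pass to smooth norms we use that $\cR$ is linear in $F^{-m}$ and equivariant under the special linear group. The harmonic symmetrization of \cite{OvdM1} averages $F^{-m}$ over the group $\{\pm\mathrm{Id}\}$. We average it over a one-parameter subgroup of $SL(4)$ instead. The norms $(|x|^p+|y|^p)^{1/p}$ turn out to be exactly such averages of the bidisc norm.

The paper is organized as follows. In Section \ref{sec:2} we show that the metrics \eqref{metric} satisfy \eqref{S}. In Section \ref{sec:3} we turn \eqref{S} into a differential inequality and prove Theorem \ref{thm:cone}. Section \ref{sec:4} contains the proof of Theorem \ref{thm:criterion} and, at its end, that of Theorem \ref{thm:graph}.

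\section{The Finsler-area integrand}\label{sec:2}

\subsection{Radon transform and ellipticity}

For a continuous, positively $(-m)$-homogeneous function $g$ on $\R^{m+1}\setminus\{0\}$, let $\cR[g](Z)$ be $|Z|^{-1}$ times the mean value of $g$ over $\Sp^m\cap Z^\perp$. Formula \eqref{radon} follows from \eqref{area} in polar coordinates and holds for every norm. We use three known facts.
\begin{enumerate}
\item[(R1)] $\cR[g]\circ L=\cR[g\circ L^{-T}]$ for all $L\in SL(m+1)$; see \cite[Section 3.1]{OvdM1}.
\item[(R2)] For $m\ge2$ the transform $\cR$ is a topological automorphism of the space of even functions in $C^\infty(\Sp^m)$; see \cite{Hel}.
\item[(R3)] $\Phi_F$ is convex for every norm $F$; this is Busemann's theorem \cite{Bus49}.
\end{enumerate}
The next lemma is due to Overath and von der Mosel \cite{OvdM2}. We recall the short argument.

\begin{lemma}\label{lem:elliptic}
If $F$ is a reversible Minkowski metric, then $\Phi_F$ is an elliptic integrand.
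\end{lemma}

\begin{proof}
By (R2), $\Phi_F$ is smooth away from $0$, and
$F_\lambda:=\big(\cR^{-1}[1/(\Phi_F-\lambda|\cdot|)]\big)^{-1/m}$
converges to $F$ in $C^\infty(\Sp^m)$ as $\lambda\to0$. So $F_\lambda$ is a norm for small $\lambda>0$, and $\Phi_F-\lambda|\cdot|=\Phi_{F_\lambda}$ is convex by (R3).
\end{proof}

We collect some formulas for the function $\vartheta$ of a symmetric convex integrand $\Psi$. Put $k:=(1-\delta)/(1+\delta)$ and $h(k):=\Psi(e,ke)$. The numbers in \eqref{theta} are $a=h-kh'$ and $b=h'$. By symmetry, $b=0$ at $k=0$, and $a=b=h(1)/2$ at $k=1$. With $r:=b/a$ we have
\begin{equation}\label{abr}
\frac{da}{dk}=-k\frac{db}{dk},\qquad \frac{dr}{dk}=\frac{1+kr}{a}\,\frac{db}{dk},\qquad \vartheta=\frac{1-r}{1+r}.
\end{equation}
Since $db/dk=h''\ge0$, we have $a>0$, and $\vartheta$ is a smooth nondecreasing map of $[0,1]$ onto itself. It is a diffeomorphism if $\Psi$ is elliptic. Condition \eqref{S} is open with respect to the $C^2(\Sp^3)$-norm of $\Psi$.

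It will be convenient to write $\delta=\tanh\sigma$ and
\[
\alpha(\sigma):=\frac1{\Psi(e^\sigma e,e^{-\sigma}e)},\qquad \chi:=-\frac{\alpha'}{\alpha}.
\]
The function $\alpha$ is even. For $\sigma\ge0$, differentiation and Euler's identity give $e^\sigma a-e^{-\sigma}b=\chi/\alpha$ and $e^\sigma a+e^{-\sigma}b=1/\alpha$. Therefore
\begin{equation}\label{chi}
\chi\le1\qquad\text{and}\qquad\vartheta=\frac{\chi-\delta}{1-\chi\delta}.
\end{equation}

\subsection{The bidisc}

Let $N_\infty(x,y):=\max\{|x|,|y|\}$ on $\R^4$. We mark the quantities belonging to $\Phi_{N_\infty}$ with the index $\infty$. For $0\le k\le1$ the hyperplane $(e,ke)^\perp$ is described by $x\cdot e=k\lambda$, $y\cdot e=-\lambda$, $\lambda\in\R$. For fixed $\lambda\in[-1,1]$ it meets the unit ball in a rectangle of area $4\sqrt{(1-\lambda^2)(1-k^2\lambda^2)}$. Hence
\begin{equation}\label{f}
\cR[N_\infty^{-3}](e,ke)=\frac6\pi f(k),\qquad
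f(k):=\int_0^1\sqrt{(1-\lambda^2)(1-k^2\lambda^2)}\,d\lambda .
\end{equation}
The function $f$ is smooth on $[0,1)$ and of class $C^1$ on $[0,1]$. Differentiating under the integral sign we find
\begin{equation}\label{fvalues}
f'\le0,\quad f''<0,\quad f(1)=\tfrac23,\quad f'(1)=-\tfrac13,\quad \lim_{k\to1}f''(k)=-\infty .
\end{equation}
Thus $\vartheta_\infty$ is defined and smooth on $(0,1]$.

\begin{lemma}\label{lem:bidisc}
We have $\vartheta_\infty(\delta)/\delta+9\vartheta_\infty(\delta)>8$ for all $\delta\in(0,1]$.
\end{lemma}

\begin{proof}
By Euler's integral formula $f(k)=\frac\pi4\,{}_2F_1(-\frac12,\frac12;2;k^2)$, so the hypergeometric equation yields
\[
(1-k^2)f''+\Big(\frac3k-k\Big)f'+f=0 .
\]
Since $h$ is a constant multiple of $1/f$, we have $r=\tilde b/\tilde a$ with $\tilde a:=f+kf'$ and $\tilde b:=-f'$. By \eqref{fvalues}, $0\le\tilde b\le\frac13\le\tilde a$, so $\vartheta_\infty$ takes values in $[0,1]$. The differential equation for $f$ gives
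\[
(1-k^2)\tilde b'=\tilde a-\Big(\frac3k-2k\Big)\tilde b,\qquad \tilde a'=-2\tilde b-k\tilde b',
\]
and therefore
\[
\frac{dr}{dk}=\frac{1-r^2}{1-k^2}-\frac{3r}{k}.
\]
In terms of $\vartheta=\vartheta_\infty$ and $\delta\in(0,1)$ this Riccati equation reads
\begin{equation}\label{riccati}
\vartheta'=\frac\vartheta\delta-3W,\qquad W:=\frac{1-\vartheta^2}{1-\delta^2}\ge1-\vartheta^2 .
\end{equation}
Put $g:=\vartheta/\delta+9\vartheta-8$. Then $g(1)=2$, and \eqref{riccati} implies $\delta g'=9\vartheta-3W(1+9\delta)$. Suppose that $g$ has a zero in $(0,1)$, and consider the largest one. There $g'\ge0$. On the other hand $\vartheta=\delta(8-9\vartheta)$ at this point, so $8-9\vartheta>0$ and $1+9\delta=8/(8-9\vartheta)$. Consequently
\[
\delta g'\le9\vartheta-\frac{24(1-\vartheta^2)}{8-9\vartheta}
=-\frac{3\,(19\vartheta^2-24\vartheta+8)}{8-9\vartheta}<0,
\]
because $24^2<4\cdot19\cdot8$. This is a contradiction.
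\end{proof}

Next we look at the direction $\delta=0$. By \eqref{f} and homogeneity, $\alpha_\infty(\sigma)=\frac6\pi e^{-|\sigma|}f(e^{-2|\sigma|})$. For $\sigma>0$ and $k=e^{-2\sigma}$ this gives
\[
\alpha_\infty'=-\tfrac6\pi e^{-\sigma}(f+2kf'),\qquad
\alpha_\infty''=\tfrac6\pi e^{-\sigma}(f+8kf'+4k^2f'').
\]
From \eqref{fvalues} we get $\alpha_\infty'(0+)=0$. Hence $\alpha_\infty\in C^1(\R)$, both $\alpha_\infty$ and $\alpha'_\infty$ are bounded, $\alpha_\infty'$ is absolutely continuous, and
\begin{equation}\label{blowup}
\sup_{\sigma\ne0}\alpha_\infty''(\sigma)<\infty,\qquad \lim_{\sigma\to0}\alpha_\infty''(\sigma)=-\infty .
\end{equation}

\subsection{Smoothing by harmonic averages}

For even $p$ let $N_p(x,y):=(|x|^p+|y|^p)^{1/p}$. By (R2) and (R3), $\Phi_{N_p}$ is a symmetric convex integrand. We mark its associated quantities with the index $p$.

\begin{lemma}\label{lem:average}
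There are even functions $\omega_p\ge0$ on $\R$ with $\int\omega_p\to1$ and $\int_{|\sigma|>\sigma_0}\omega_p\to0$ as $p\to\infty$, for every $\sigma_0>0$, such that $\alpha_p=\alpha_\infty*\omega_p$.
\end{lemma}

\begin{proof}
At points with $|x|=e^\sigma$ and $|y|=e^{-\sigma}$ we have $N_\infty^{-3}=e^{-3|\sigma|}$ and $N_p^{-3}=G_p(\sigma):=(2\cosh p\sigma)^{-3/p}$. Put
\[
\omega_p:=\frac{9G_p-G_p''}{6}=\frac{p+3}{2}\,\frac{G_p}{\cosh^2p\sigma}.
\]
Then $0\le\omega_p\le2(p+3)e^{-2p|\sigma|}$. Moreover $\int\omega_p=\frac32\int G_p\to1$, since $G_p$ is dominated by, and converges to, $e^{-3|\sigma|}$.

The Green function of $9-d^2/d\sigma^2$ on $\R$ is $\frac16e^{-3|\sigma|}$, so $G_p=e^{-3|\cdot|}*\omega_p$. By homogeneity this means
\[
N_p^{-3}(x,y)=\int_\R N_\infty^{-3}(e^{-\sigma}x,e^{\sigma}y)\,\omega_p(\sigma)\,d\sigma
\]
for $x,y\ne0$, and by continuity for all $(x,y)\ne0$. The maps $(x,y)\mapsto(e^\sigma x,e^{-\sigma}y)$ belong to $SL(4)$. We apply $\cR$ and use Tonelli's theorem, (R1) and \eqref{radon} to obtain the claim.
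\end{proof}

\begin{proposition}\label{prop:S}
Let $m\ge3$ and $\Lambda\ge8$. If $p$ is a sufficiently large even integer and $\eta>0$ is sufficiently small, depending on $p$, then the restriction of $\Phi_{F_{p,\eta}}$ to $\R^4\times\{0\}$ is a symmetric elliptic integrand that satisfies \eqref{S} and $\vartheta'(0)>\Lambda$.
\end{proposition}

\begin{proof}
We first prove the two inequalities for $\vartheta_p$, distinguishing three ranges of $\delta$.

Let $K>0$. By \eqref{blowup} there is $\sigma_0>0$ with $\alpha_\infty''\le-2K$ on $0<|\sigma|\le2\sigma_0$. Lemma \ref{lem:average} and \eqref{blowup} then give $\alpha_p''=\alpha''_\infty*\omega_p\le-K$ on $[0,\sigma_0]$ for large $p$. Also $\alpha_p'(0)=0$, and $\alpha_p\le2\max\alpha_\infty$ for large $p$. With $K:=2(\Lambda+2)\max\alpha_\infty$ we get $\chi_p\ge(\Lambda+2)\sigma\ge(\Lambda+2)\delta$ on $[0,\sigma_0]$. So by \eqref{chi}
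\[
\vartheta_p(\delta)\ge(\Lambda+1)\delta\qquad\text{for }0\le\delta\le\delta_0:=\tanh\sigma_0 .
\]
This proves \eqref{S} on $[0,\delta_0]$, and also $\vartheta_p'(0)>\Lambda$.

Choose $\delta_1\in(\delta_0,1)$ with $\vartheta_\infty(\delta_1)>\frac89$. By Lemma \ref{lem:average}, $\alpha_p\to\alpha_\infty$ in $C^1_{\rm loc}(\R)$. Hence $\vartheta_p\to\vartheta_\infty$ uniformly on $[\delta_0,\delta_1]$ by \eqref{chi}, and Lemma \ref{lem:bidisc} gives \eqref{S} on this interval for large $p$. On $[\delta_1,1]$ we have $9\vartheta_p\ge9\vartheta_p(\delta_1)>8$ by monotonicity.

Now fix such a $p$, and let $Z=(P,0)\in\R^4\times\R^{m-3}$. If $m\ge4$, Fubini's theorem shows that the section of the unit ball of $F_{p,0}$ by $Z^\perp$ has volume
\[
\HM^3(\{T\in P^\perp:N_p(T)\le1\})\int_{|z|\le1}(1-|z|^p)^{3/p}\,dz .
\]
Thus $\Phi_{F_{p,0}}(\cdot,0)$ is a constant multiple of $\Phi_{N_p}$, trivially so if $m=3$, and it has the same function $\vartheta_p$. As $\eta\to0$ we have $F_{p,\eta}\to F_{p,0}$ in $C^\infty(\Sp^m)$, and by (R2) the integrands converge in $C^\infty(\Sp^m)$ as well. So both inequalities persist for small $\eta>0$. Ellipticity follows from Lemma \ref{lem:elliptic}, and $\Phi_{F_{p,\eta}}$ inherits the orthogonal symmetries of $F_{p,\eta}$.
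\end{proof}

\section{Minimizing cones}\label{sec:3}

Throughout this section and the next, $\Psi$ is a symmetric elliptic integrand on $\R^4$ that satisfies \eqref{S}. We write $\Delta:[0,1]\to[0,1]$ for the inverse function of $\vartheta$. On
\[
D:=\{(x,y)\in\R^4:|x|>|y|\}
\]
we use the variables
\[
s:=|x|,\qquad t:=|y|,\qquad \ell:=s+t,\qquad v:=\frac{s-t}{s+t}\in(0,1].
\]

\subsection{Homogeneous vector fields}

Given a $C^1$-function $\theta:(0,1)\to[0,1]$, we put $\delta=\delta(v):=\Delta(\theta(v))$ and
\begin{equation}\label{field}
n_\theta:=\Big((1+\delta)\frac xs,\,-(1-\delta)\frac yt\Big),\qquad
X_\theta:=\nabla\Psi(n_\theta)=\Big(a\frac xs,\,-b\frac yt\Big).
\end{equation}
Here $a$ and $b$ are as in \eqref{theta}, so that $(a-b)/(a+b)=\theta(v)$. The field $n_\theta$ is normal to a family of hypersurfaces. Indeed, if $d>0$ and $g>0$ solves
\begin{equation}\label{g}
\frac{g'}{g}=\frac{d}{v+\delta},
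\end{equation}
then the chain rule gives
\begin{equation}\label{gradw}
\nabla w=\ell^{\,d-1}g'(v)\,n_\theta\qquad\text{for }w:=\ell^{\,d}g(v).
\end{equation}
In particular $\nabla\Psi(\nabla w)=X_\theta$.

\begin{lemma}\label{lem:div}
For $0<v<1$ we have $\dv X_\theta=\dfrac{a}{(1+\theta)s}\,\cE[\theta]$, where
\begin{equation}\label{E}
\cE[\theta]:=\frac{2(\theta-v)}{1-v}-\frac{(1+v)(v+\delta)}{1+\theta\delta}\,\theta' .
\end{equation}
\end{lemma}

\begin{proof}
Regard $a$, $b$, $k$ and $r$ as functions of $\tau:=t/s$. By \eqref{field} and \eqref{abr},
\[
s\dv X_\theta=a-\frac b\tau-\tau\frac{da}{d\tau}-\frac{db}{d\tau}
=a\Big[1-\frac r\tau-\frac{1-\tau k}{1+kr}\,\frac{dr}{d\tau}\Big].
\]
Insert $\tau=\frac{1-v}{1+v}$, $r=\frac{1-\theta}{1+\theta}$, $k=\frac{1-\delta}{1+\delta}$ and $\frac{dr}{d\tau}=\frac{(1+v)^2}{(1+\theta)^2}\theta'$.
\end{proof}

Condition \eqref{S} enters through the following computation.

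\begin{lemma}\label{lem:sign}
For $\theta_+(v):=4v/(1+3v)$ and $\theta_-(v):=v^2$, the functions $\cE[\theta_\pm]$ extend continuously to $(0,1]$, and $\cE[\theta_+]>0>\cE[\theta_-]$ on $(0,1]$.
\end{lemma}

\begin{proof}
For $\theta_-$ the first term in \eqref{E} equals $-2v$, and the second term makes a negative contribution. For $\theta_+$ we compute
\[
\cE[\theta_+]=2\,\frac{v(1+7v)-\delta(2+2v-12v^2)}{(1+3v)(1+3v+4v\delta)}
=2\,\frac{(1+7v)\big(v-\delta(2-3v)\big)+9\delta v(1-v)}{(1+3v)(1+3v+4v\delta)} .
\]
Condition \eqref{S} at $\delta=\Delta(\theta_+)>0$ says that $\theta_+>\delta(8-9\theta_+)$. Multiplying by $(1+3v)/4$ turns this into $v>\delta(2-3v)$.
\end{proof}

\subsection{A calibration}

\begin{proofof}{Theorem \ref{thm:cone}}
Choose $p$ and $\eta$ according to Proposition \ref{prop:S}. Put $\Phi:=\Phi_{F_{p,\eta}}$ and $\Psi:=\Phi(\cdot,0)$.

The equation $\cE[\theta]=0$ is a regular first order differential equation in the region $0<v<1$, $0<\theta<1$, and the coefficient of $\theta'$ in \eqref{E} is negative. By Lemma \ref{lem:sign}, a solution that starts between $\theta_-$ and $\theta_+$ stays between them as $v$ decreases. We start at points $v_j\to1$ and pass to a subsequence that converges on compact intervals. This gives a solution with
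\[
\theta_-\le\theta\le\theta_+\qquad\text{on }(0,1).
\]
In particular $\theta(0+)=0$ and $\theta(1-)=1$. So $X:=X_\theta$ is continuous on $\overline D\setminus\{0\}$, with $b=0$ on $\{y=0\}$ and $a=b$ on $\partial D$.

Let $J(x,y):=(y,x)$, and extend $X$ to the complement of $\overline D$ by $X:=-J\circ X\circ J$. The extended field is bounded, it is continuous on $\R^4\setminus\{0\}$, and it takes its values in $\nabla\Psi(\Sp^3)$. By Lemma \ref{lem:div} it is divergence free away from $\partial D$ and from the planes $\{x=0\}$ and $\{y=0\}$. As it is continuous across $\partial D\setminus\{0\}$ and the planes have codimension two, $\dv X=0$ in the sense of distributions on $\R^4$.

Define $w$ by \eqref{g} and \eqref{gradw} with $d=1$. Then $w\in C^1(D)$ and $\nabla w\ne0$. Since $\delta=O(v)$, we have $g(0+)=0$. Hence the level sets $\{w=c\}$, $c>0$, are properly embedded $C^1$-hypersurfaces of $\R^4$ that foliate $D$. They are invariant under $O(2)\times O(2)$, so they are not hyperplanes.

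For $c\ge0$ put $E_c:=\{w>c\}\times\R^{m-3}$, so that $E_0=\{|x|>|y|\}$. Let $Y(x,y,z):=(X(x,y),0)$. Since $\Phi$ is even in $z$, we have $\nabla\Phi(P,0)=(\nabla\Psi(P),0)$. Convexity and Euler's identity therefore give $Y\cdot\nu\le\Phi(\nu)$ for all vectors $\nu$, with equality for the inner normal of $E_c$ at the regular points of its boundary.

Let $E$ be a set of locally finite perimeter that differs from $E_c$ only in a compact subset of a ball $B$. We apply the Gauss--Green theorem to mollifications of $Y$. These are divergence free and converge boundedly to $Y$ outside the $\HM^m$-null set $\{0\}\times\R^{m-3}$. In the limit we obtain, with inner normals $\nu$,
\[
\int_{\partial^*E_c\cap B}\Phi(\nu)\,d\HM^m=\int_{\partial^*E_c\cap B}Y\cdot\nu\,d\HM^m
=\int_{\partial^*E\cap B}Y\cdot\nu\,d\HM^m\le\int_{\partial^*E\cap B}\Phi(\nu)\,d\HM^m .
\]
So every $E_c$ is minimizing. For $c>0$ its boundary is locally the graph of a weak $C^1$-solution of the elliptic Euler--Lagrange equation of $\Phi$, and is therefore smooth.
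\end{proofof}

\section{Proof of Theorem \ref{thm:criterion}}\label{sec:4}

We put $\rho:=\vartheta'(0)>8$, so that $\mu(1-\mu)=2/\rho$, and
\[
\cH w:=\dv\big(\nabla\Psi(\nabla w)\big)=\sum_{i,j=1}^4\Psi_{P_iP_j}(\nabla w)\,w_{ij}.
\]
The letters $c$ and $C$ denote positive constants that depend only on $\Phi$. We write $A\approx B$ for $cB\le A\le CB$.

\begin{lemma}\label{lem:w}
There are $\gamma\in(0,1)$ and functions $w_+,w_-\in C^2(D)$ such that, on $D$,
\begin{equation}\label{west}
w_\pm\approx v\,\ell^{1+\mu},\qquad |\nabla w_\pm|\approx\ell^{\mu},\qquad
|D^2w_\pm|\le Cv^{\gamma-1}\ell^{\mu-1},\qquad \pm\cH w_\pm\ge c\,\frac{v^{1+\gamma}}{\ell}.
\end{equation}
\end{lemma}

\begin{proof}
We modify $\theta_\pm$ near $v=0$ so that they have the same slope there. Write $\theta=v\kappa(v)$. As long as $\kappa$ and $v\kappa'$ stay bounded, we have $\delta/v=\kappa/\rho+O(v)$, and \eqref{E} becomes
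\begin{equation}\label{Elin}
\frac{\cE[\theta]}{v}=\kappa-2-\frac{\kappa^2}{\rho}-\Big(1+\frac\kappa\rho\Big)v\kappa'+O(v)
=\frac{(\kappa-\kappa_1)(\kappa_2-\kappa)}{\rho}-\Big(1+\frac\kappa\rho\Big)v\kappa'+O(v).
\end{equation}
The roots are
\[
\kappa_1:=\rho\mu=\frac2{1-\mu}\in(2,4),\qquad \kappa_2:=\rho(1-\mu)=\frac2\mu\in(4,\rho).
\]
Put $\gamma:=(\kappa_2-4)/(4\rho)$. Choose a smooth function $\zeta:(0,\infty)\to(0,1]$ such that $\zeta=1$ on $[1,\infty)$, $\zeta(\sigma)$ is a constant multiple of $\sigma^\gamma$ near $0$, and $0\le\sigma\zeta'(\sigma)\le\gamma\zeta(\sigma)$ everywhere. Then $\zeta(\sigma)\ge\sigma^\gamma$ on $(0,1]$.

Fix one of the two signs. For a small $v_0>0$ define
\[
\kappa(v):=\kappa_1+\Big(\frac{\theta_\pm(v)}{v}-\kappa_1\Big)\zeta\Big(\frac v{v_0}\Big),\qquad \theta:=v\kappa .
\]
On $[v_0,1]$ we have $\theta=\theta_\pm$, and Lemma \ref{lem:sign} applies. For $v\le v_0$ put $\sigma:=v/v_0$. Let $j_+:=4-\kappa_1>0$, $j_-:=-\kappa_1<0$, and $\tilde\kappa:=\kappa_1+j_\pm\zeta(\sigma)\in[0,4]$. Then $\kappa=\tilde\kappa+O(v)$ and $v\kappa'=j_\pm\sigma\zeta'(\sigma)+O(v)$, uniformly in $v_0$. So \eqref{Elin} gives
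\[
\frac{\cE[\theta]}v=j_\pm\Big[\frac{\kappa_2-\tilde\kappa}{\rho}\,\zeta-\Big(1+\frac{\tilde\kappa}\rho\Big)\sigma\zeta'\Big]+O(v).
\]
The bracket is at least $4\gamma\zeta-2\gamma\zeta=2\gamma\zeta$, whereas $v\le v_0\sigma^\gamma\le v_0\zeta$. We fix $v_0$ so small that the error term is absorbed and $\theta\le1$. Altogether,
\begin{equation}\label{Esign}
\pm\cE[\theta]\ge c\,v^{1+\gamma}\qquad\text{on }(0,1].
\end{equation}

Now define $w_\pm:=\ell^{1+\mu}g(v)$ by \eqref{g} with $d=1+\mu$ and $g(1)=1$. Since $\theta'=\kappa_1+O(v^\gamma)$, we have $\delta'=\mu+O(v^\gamma)$ and $\delta=\mu v+O(v^{1+\gamma})$. Therefore $g'/g=1/v+O(v^{\gamma-1})$, which yields
\[
g\approx v,\qquad g'\approx1,\qquad g''=g'\,\frac{\mu-\delta'}{v+\delta}=O(v^{\gamma-1}).
\]
As a function of $(s,t)$, $w_\pm$ is smooth up to $t=0$. Since $1-\delta=O(1-v)$, formula \eqref{gradw} gives $|\partial_tw_\pm|\le Ct\,\ell^{\mu-1}$. Hence $w_\pm\in C^2(D)$, and the first three estimates in \eqref{west} follow. The last one follows from \eqref{Esign} and Lemma \ref{lem:div}, and by continuity on $\{y=0\}$.
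\end{proof}

Next we show that steep reparametrizations of $w_\pm$ are barriers for the full equation.

\begin{lemma}\label{lem:barrier}
There is a constant $C_0$ with the following property. Let $w=w_\pm$ and $u=G(w)$, where $G$ is of class $C^2$ on an interval, with $G'>0$ and $\pm G''>0$. Put $\Gamma:=w|G''(w)|/G'(w)$. Then $\pm\cM u>0$ at every point of $D$ at which $u$ is defined and
\[
|\nabla u|\ge1\qquad\text{and}\qquad|\nabla u|^\gamma\,\Gamma>C_0 .
\]
\end{lemma}

\begin{proof}
Put $q:=1/G'(w)$ and $\eps:=q/|\nabla w|=1/|\nabla u|\le1$. The Hessian of $\Phi$ is $(-1)$-homogeneous and annihilates $(P,q)$. Hence $\sum\Phi_{P_iP_j}P_iP_j=q^2\Phi_{qq}$, and
\[
\cM u=\sum_{i,j=1}^4\Phi_{P_iP_j}(\nabla w,q)\,w_{ij}+\frac{G''}{G'}\,q^2\,\Phi_{qq}(\nabla w,q).
\]
For $|q|\le|P|$, ellipticity gives $\Phi_{qq}(P,q)\ge c/|P|$, and evenness in $q$ gives
\[
|\Phi_{P_iP_j}(P,q)-\Psi_{P_iP_j}(P)|\le Cq^2/|P|^3 .
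\]
With \eqref{west} we conclude that
\[
\pm\ell\,\cM u\ge c\,v^{1+\gamma}+c\,\frac{\eps^2\Gamma}{v}-C\eps^2v^{\gamma-1}.
\]
If $v^2>(C/c)\eps^2$, the first term on the right exceeds the last. Otherwise $v^\gamma\le(C/c)^{\gamma/2}\eps^\gamma$, and the second term exceeds the last provided that $\Gamma>(C/c)^{1+\gamma/2}\eps^\gamma$.
\end{proof}

We shall use two standard results on equation \eqref{MSE} for an elliptic integrand $\Phi$.
\begin{enumerate}
\item[(E1)] On a ball, the Dirichlet problem with smooth boundary values has a unique solution that is smooth up to the boundary. Such data satisfy the bounded slope condition; see \cite[Chapters 10--12]{GT}.
\item[(E2)] If $u$ is a smooth solution on a ball of radius $1$ with $|u|\le M$, then $|\nabla u|$ is bounded at the centre by a constant that depends only on $\Phi$ and $M$; see Simon \cite{Sim76}.
\end{enumerate}

\begin{proofof}{Theorem \ref{thm:criterion}}
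Put $\lambda:=\mu/(1+\mu)$ and $\beta:=\gamma\lambda$, so that $0<\beta<\lambda<1$. By \eqref{west} we have $|\nabla w_\pm|\ge cw_\pm^\lambda$.

\emph{The subsolution.} On $\{w_+>1\}$ let $\underline u:=A(w_+-w_+^{1-\beta})$, and let $\underline u:=0$ on the rest of $\overline D$. For $w>1$ the function $G(w)=A(w-w^{1-\beta})$ satisfies $A\beta\le G'\le A$, $G''>0$ and $\Gamma\ge\beta(1-\beta)w^{-\beta}$. Thus $|\nabla\underline u|\ge cAw_+^\lambda$ and $|\nabla\underline u|^\gamma\Gamma\ge cA^\gamma$ on $\{w_+>1\}$. We fix $A$ so large that Lemma \ref{lem:barrier} gives $\cM\underline u>0$ on $\{\underline u>0\}$.

\emph{The supersolution.} Let $\overline u:=B(w_-+w_-^{1-\beta}+w_-^{1-\lambda})$, which extends continuously by zero to $\partial D$. The corresponding function $G$ satisfies $G''<0$ and
\[
G'\ge cB(1+w^{-\lambda}),\qquad
\Gamma=\frac{\beta(1-\beta)w^{-\beta}+\lambda(1-\lambda)w^{-\lambda}}{1+(1-\beta)w^{-\beta}+(1-\lambda)w^{-\lambda}}\ge c\min\{1,w^{-\beta}\}.
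\]
Thus $|\nabla\overline u|\ge cB(1+w_-^\lambda)$ and $|\nabla\overline u|^\gamma\Gamma\ge cB^\gamma$ on $D$. For large $B$, Lemma \ref{lem:barrier} gives $\cM\overline u<0$ on $D$.

\emph{The solution.} The function
\[
\varphi(x,y):=K\big(|x|^2-|y|^2\big)\big(|x|^2+|y|^2\big)^{(\mu-1)/2}
\]
is smooth away from the origin and comparable to $Kv\ell^{1+\mu}$ on $D$. We first choose $K$ and then enlarge $B$ so that
\[
\underline u\le Aw_+\le\varphi\le Bw_-\le\overline u\qquad\text{on }D.
\]
By (E1) there is a solution $u_R$ of \eqref{MSE} on $B_R(0)\subset\R^4$ with boundary values $\varphi$. The function $-u_R\circ J$, where $J(x,y)=(y,x)$, solves the same problem, and so does the composition of $u_R$ with any element of $O(2)\times O(2)$. By uniqueness, $u_R$ is invariant under $O(2)\times O(2)$ and odd under $J$. Hence $u_R=0$ on $\partial D\cap B_R(0)$, and $u_R\ge0$ on $D\cap B_R(0)$ by the maximum principle.

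We claim that
\begin{equation}\label{trapped}
\underline u\le u_R\le\overline u\qquad\text{on }D\cap B_R(0).
\end{equation}
Both inequalities hold on the boundary of this set. At an interior positive maximum of $u_R-\overline u$ the gradients would agree and $D^2u_R\le D^2\overline u$, so that $0=\cM u_R\le\cM\overline u<0$. A positive maximum of $\underline u-u_R$ would lie in $\{\underline u>0\}$, and it is excluded in the same way. This proves \eqref{trapped}.

By \eqref{trapped} and oddness, the functions $u_R$ are locally bounded, uniformly in $R$. By (E2) so are their gradients. The equation is then locally uniformly elliptic, and the De Giorgi--Nash and Schauder estimates bound all higher derivatives. A subsequence converges, as $R\to\infty$, to a solution $u\in C^\infty(\R^4)$ that is odd under $J$ and satisfies $\underline u\le u\le\overline u$ on $D$. The upper bound in \eqref{growth} follows from \eqref{west}. The lower bound follows by evaluating $\underline u$ on $\{y=0\}$.
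\end{proofof}

\begin{proofof}{Theorem \ref{thm:graph}}
Choose $p$ and $\eta$ according to Proposition \ref{prop:S} with $\Lambda:=\max\{8,4/\eps\}$, and write $F:=F_{p,\eta}$. Split $\R^{m+1}=\R^4\times\R^{m-4}\times\R$ and put $\Phi(P,q):=\Phi_F(P,0,q)$. This integrand is elliptic by Lemma \ref{lem:elliptic}. It is symmetric in $P$ and even in $q$, and $\Phi(\cdot,0)$ satisfies \eqref{S}. Theorem \ref{thm:criterion} yields a solution $u$ of \eqref{MSE} that satisfies \eqref{growth} with $\mu<4/\vartheta'(0)<\eps$.

Regard $u$ as a function on $\R^m=\R^4\times\R^{m-4}$ that does not depend on the last $m-4$ variables. By \eqref{area} and the symmetries of $F$, the Finsler area of a graph is $\int\Phi_F(\nabla u,1)$. Its Euler--Lagrange equation is
\[
\sum_{i,j=1}^m(\Phi_F)_{Z_iZ_j}(\nabla u,1)\,u_{ij}=0,
\]
and for our function this reduces to \eqref{MSE}. So the graph of $u$ is Finsler-minimal.
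\end{proofof}

\end{document}
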